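\documentclass[]{amsart}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\bk}{{\rm B}(\mathcal{K})}
\newcommand{\mat}[4]{\left[\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Sums of operators similar to positive ones]{A short proof of Magajna's theorem on sums of operators similar to positive ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magajna proved that three operators similar to positive ones suffice to write any operator on an infinite dimensional Hilbert space as a sum, and that two suffice unless the operator is a scalar plus a compact one. We give a short self-contained proof, which includes his conditions on the spectra and ranges of the summands. It consists of a geometric series and a triangular change of coordinates, and uses neither the Brown--Pearcy theorem on commutators nor Rosenblum's theorem. The spectra of all summands lie in a fixed finite set.
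\end{abstract}

\maketitle

\section{Introduction}

A L\"uders operator of length $n$ is a map
$$\Phi(X)=\sum_{j=1}^nC_jXC_j$$
with positive coefficients $C_j$, acting on the algebra $\bh$ of bounded operators on a Hilbert space $\Hs$. Such maps describe quantum measurements. Nagy \cite{N} asked whether their spectra always lie in $\br^+:=[0,\infty)$, as they do when $\dim\Hs<\infty$. Magajna \cite{M} gave a negative answer by reducing the question to representations
\begin{equation}\label{prod}
T=\sum_{j=1}^nA_jB_j\qquad(A_j,B_j\geq0).
\end{equation}
Radjavi had pointed out (see \cite{M}) that $n=5$ is possible for every $T$, because $T$ is a sum of five idempotents by a theorem of Pearcy and Topping \cite{PT}. The main result of \cite{M} (Theorems 2.3 and 2.6 there) lowers this to the optimal value $n=3$. It says that every $T\in\bh$ is a sum of three operators similar to positive ones, each with at most four points in its spectrum, where the first two are invertible and the third has closed range of infinite dimension and codimension. It says further that two operators similar to positive ones are enough if $T$ is not a scalar plus a compact operator.

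The proof in \cite{M}, the only one we know of, starts from a decomposition into four terms, which depends on the characterization of commutators by Brown and Pearcy \cite{BP}. It then solves a nonlinear system of operator equations with the help of a normal form from \cite{BP} and Rosenblum's theorem, and treats compact perturbations of scalars separately. The assertion about two summands requires a second pass through that system.

Our aim is to prove all of this directly. We prescribe only the diagonal entries of a $2\times2$ operator matrix. The other two entries need no attention, since one can be put into an upper triangular summand and the other into a lower triangular one. The only equation that takes more than a subtraction to solve is $2y-\phi(y)=z$, where $\phi$ is a linear contraction. The spectral theorem and the triviality of the centre of the Calkin algebra \cite{C} are the only substantial facts that we quote.

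Several ingredients come from earlier work. Lemma \ref{five} is the theorem of Pearcy and Topping. We include a proof that avoids \cite{BP}; it combines a familiar parametrization of idempotents with the geometric series by which Pop \cite{P} obtained Halmos's theorem \cite{H} that every operator is a sum of two commutators. Changing a diagonal by a similarity and then splitting into triangular parts is a standard device; compare \cite{F} and \cite{FS}. Lemma \ref{corner} is a weak form of \cite[Corollary 3.4]{BP}. The idea of passing from three summands to two by absorbing a summand with a suitable range is Magajna's. What we add is the way these fit together in Theorems \ref{three} and \ref{two}, which makes the system of equations unnecessary.

Section 2 contains the proof, and Section 3 recalls the consequence for L\"uders operators. The space $\Hs$ is complex, separable and infinite dimensional (for the nonseparable case see Remark \ref{nonsep}). Operators are bounded, subspaces are closed, and positive means positive semidefinite.

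\section{Decompositions into three and two summands}

We first recall how similarity to a positive operator can be read off from a polynomial identity. For a nonempty finite set $\Omega\subset\br^+$ let $p_\Omega(z)=\prod_{\lambda\in\Omega}(z-\lambda)$, and let $\Sp\Omega$ be the class of Hilbert space operators $Z$ with $p_\Omega(Z)=0$. This class is invariant under similarity. For example, $Q+\lambda\in\Sp\{\lambda,\lambda+1\}$ if $Q$ is an idempotent and $\lambda\geq0$.

\emph{Each $Z\in\Sp\Omega$ is similar to a positive operator with spectrum in $\Omega$.} Indeed, the Lagrange interpolation polynomials of $\Omega$, evaluated at $Z$, give operators $E_\lambda$ with $\sum_\lambda E_\lambda=1$ and $E_\lambda Z=\lambda E_\lambda$. The positive operator $G=\sum_\lambda E_\lambda^*E_\lambda$ is invertible, because $\|\xi\|^2\leq|\Omega|\sum_\lambda\|E_\lambda\xi\|^2$ for every vector $\xi$. Moreover,
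\begin{equation}\label{G}
GZ=\sum_\lambda\lambda E_\lambda^*E_\lambda\geq0,\quad\mbox{so}\quad G^{1/2}ZG^{-1/2}=G^{-1/2}(GZ)G^{-1/2}\geq0.
\end{equation}

\begin{lemma}\label{split}
Let $\Omega$ and $\Omega'$ be disjoint nonempty finite subsets of $\br^+$.

{\rm (i)} A triangular $2\times2$ operator matrix with one diagonal entry in $\Sp\Omega$ and the other in $\Sp\Omega'$ belongs to $\Sp(\Omega\cup\Omega')$.

{\rm (ii)} Let
\begin{equation}\label{T}
T=\mat{A}{B}{C}{D}
\end{equation}
act on $\Hs_1\oplus\Hs_2$. Suppose that for some operator $X:\Hs_2\to\Hs_1$ we have
$$A+XC=A_1+A_2,\qquad D-CX=D_1+D_2$$
with $A_j\in\Sp\Omega$ and $D_j\in\Sp\Omega'$. Then $T$ is a sum of two operators in $\Sp(\Omega\cup\Omega')$.
\end{lemma}

\begin{proof}
(i) By symmetry we may assume that the matrix $Z$ is upper triangular, with its first diagonal entry in $\Sp\Omega$. Then
$$p_{\Omega\cup\Omega'}(Z)=p_\Omega(Z)\,p_{\Omega'}(Z)=\mat{0}{*}{0}{*}\mat{*}{*}{0}{0}=0.$$

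(ii) The operator $T$ is similar to
$$\mat{1}{X}{0}{1}T\mat{1}{-X}{0}{1}=\mat{A+XC}{*}{C}{D-CX}=\mat{A_1}{*}{0}{D_1}+\mat{A_2}{0}{C}{D_2},$$
and (i) applies to both terms on the right.
\end{proof}

\begin{lemma}[Pearcy and Topping]\label{five}
Any $T\in\bh$ is a sum of five idempotents.
\end{lemma}

\begin{proof}
Identify $\Hs$ with $\Ks\oplus\Ks$ and write $T$ as in (\ref{T}). For $u,v\in\bk$ the operator
$$E(u,v):=\left[\begin{array}{c}u\\1-vu\end{array}\right]\left[\begin{array}{cc}v&1\end{array}\right]=\mat{uv}{u}{v-vuv}{1-vu}$$
is an idempotent, since the product of the row and the column in the opposite order is $1$. Choose isometries $v_1,v_2\in\bk$ with orthogonal ranges. The linear map $\phi(y)=v_1yv_1^*+v_2yv_2^*$ is a contraction on $\bk$, so $2-\phi$ is invertible by the geometric series. Hence there is $y\in\bk$ with
$$2y-\phi(y)=A+D-5.$$
Put $x=A-1-2y$. The sum $E(yv_1^*,v_1)+E(yv_2^*,v_2)+E(x,1)$ has diagonal entries
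$$2y+x=A-1\qquad\mbox{and}\qquad3-\phi(y)-x=D-1.$$
Subtracting this sum from $T$ therefore leaves a matrix of the form
$$\mat{1}{b}{c}{1}=\mat{1}{b}{0}{0}+\mat{0}{0}{c}{1},$$
which is a sum of two idempotents.
\end{proof}

\begin{theorem}\label{three}
Let $T\in\bh$ and let $\Ns\subset\Hs$ be a subspace of infinite dimension and codimension. Then $T=T_1+T_2+T_3$, where
$$T_1,T_2\in\Sp\{2,3,4,5\},\qquad T_3\in\Sp\{0,1,2\},\qquad T_3\Hs=\Ns.$$
\end{theorem}

\begin{proof}
Identify $\Hs=\Ns^\perp\oplus\Ns$ with $\Ks\oplus\Ks$ and write $T$ as in (\ref{T}). By Lemma \ref{five} there are idempotents $Q_j\in\bk$ such that
$$A+D-13=Q_1+Q_2+Q_3+Q_4+Q_5.$$
Define
$$T_3=\mat{0}{0}{C-1}{Q_5+1},\quad\mbox{so that}\quad T-T_3=\mat{A}{B}{1}{D-Q_5-1}.$$
Then $T_3\in\Sp\{0,1,2\}$ by Lemma \ref{split}(i), and $T_3\Hs=\Ns$ because $Q_5+1$ is invertible. For $X=Q_1+Q_2+4-A$ we have
$$A+X=(Q_1+2)+(Q_2+2),\qquad(D-Q_5-1)-X=(Q_3+4)+(Q_4+4).$$
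Now apply Lemma \ref{split}(ii) to $T-T_3$, with $\Omega=\{2,3\}$ and $\Omega'=\{4,5\}$.
\end{proof}

\begin{re}
This contains all of \cite[Theorem 2.3]{M}. By (\ref{G}) we have $T_j=S_jP_jS_j^{-1}$, where $P_j$ is positive and has at most four points in its spectrum. The operators $P_1$ and $P_2$ are invertible. The range $S_3^{-1}\Ns$ of $P_3$ is closed and of infinite dimension and codimension, so $0$ belongs to the finite set $\sigma(P_3)$ and is isolated in it.
\end{re}

Since $Z=G^{-1}(GZ)$ in (\ref{G}), we also recover \cite[Corollary 2.5]{M}.

\begin{co}\label{products}
Every $T\in\bh$ has a representation {\rm(\ref{prod})} with $n=3$.
\end{co}

To dispense with the third summand we need a large off-diagonal corner.

\begin{lemma}\label{corner}
Suppose that $T\in\bh$ is not a scalar plus a compact operator. Then there is a decomposition $\Hs=\Ms\oplus\Ms^\perp$ for which the entry $C:\Ms\to\Ms^\perp$ in {\rm(\ref{T})} is bounded below and has range of infinite dimension and codimension in $\Ms^\perp$.
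\end{lemma}

\begin{proof}
The centre of the Calkin algebra consists of the scalars \cite{C}, and the orthogonal projections span a norm dense subspace of $\bh$. So there is an orthogonal projection $P$ for which $TP-PT=P^\perp TP-PTP^\perp$ is not compact, where $P^\perp=1-P$. Interchanging $P$ and $P^\perp$ if necessary, we may assume that $P^\perp TP$ is not compact. By the spectral theorem for $|P^\perp TP|$, there are $\delta>0$ and an infinite dimensional subspace of $P\Hs$ on which $\|P^\perp T\xi\|\geq\delta\|\xi\|$. Write this subspace as $\Ms\oplus\Ms'$, with both summands infinite dimensional.

For $\xi\in\Ms$ we have $T\xi-C\xi\in\Ms\subset P\Hs$, and hence
$$\|P^\perp C\xi\|=\|P^\perp T\xi\|\geq\delta\|\xi\|.$$
Thus $C$ is bounded below and $C\Ms\cap P\Hs=\{0\}$. In particular $C\Ms$ meets the infinite dimensional subspace $\Ms'$ of $\Ms^\perp$ only in $0$, so it has infinite codimension in $\Ms^\perp$.
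\end{proof}

\begin{theorem}\label{two}
Suppose that $T\in\bh$ is not a scalar plus a compact operator. Then $T$ is a sum of two operators in $\Sp\{\frac12,1,2,3,4,5\}$. In particular, it is a sum of two operators similar to invertible positive operators.
\end{theorem}

\begin{proof}
Write $T$ as in Lemma \ref{corner}, put $\Ns=C\Ms$, and let $L:\Ms^\perp\to\Ms$ be a bounded left inverse of $C$. Theorem \ref{three}, applied on $\Ms^\perp$, gives
$$D+CAL=D_1+D_2+D_3,$$
where $D_1,D_2\in\Sp\{2,3,4,5\}$ and $D_3\in\Sp\{0,1,2\}$ has range $\Ns$. Since $CL$ is the identity on $\Ns$, we have $CLD_3=D_3$. So for $X=LD_3-AL$ we get
$$A+XC=LD_3C=:F,\qquad D-CX=D_1+D_2.$$
From $CF=D_3C$ it follows that
$$C(F-1)(F-2)=(D_3-1)(D_3-2)C=0,$$
because $C$ has the same range as $D_3$ and $(D_3-1)(D_3-2)D_3=0$. As $C$ is injective, $F\in\Sp\{1,2\}$. Now write $F=\frac12F+\frac12F$ and apply Lemma \ref{split}(ii), with $\Omega=\{\frac12,1\}$ and $\Omega'=\{2,3,4,5\}$.
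\end{proof}

As observed in \cite{M}, the hypothesis of Theorem \ref{two} cannot be dropped. If $\lambda+K=A_1B_1+A_2B_2$ with $K$ compact and $A_j,B_j\geq0$, then in the Calkin algebra $\lambda-\dot A_1\dot B_1=\dot A_2\dot B_2$. A product of two positive elements has spectrum in $\br^+$, so $\lambda-\br^+$ meets $\br^+$, which forces $\lambda\geq0$.

\begin{re}\label{nonsep}
The proofs remain valid when $\dim\Hs$ is any infinite cardinal $\kappa$. Infinite dimension and codimension should then be read as dimension and codimension $\kappa$. The compact operators are replaced by the unique maximal ideal $\mathcal J$ of $\bh$, which is the norm closure of the operators of rank less than $\kappa$. The two facts needed in Lemma \ref{corner} still hold. The centre of $\bh/\mathcal J$ is trivial, since this unital Banach algebra is simple. And if $Z\notin\mathcal J$, then the spectral subspace of $|Z|$ for some interval $[\delta,\infty)$ with $\delta>0$ has dimension $\kappa$.
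\end{re}

\section{On eigenvalues of L\"uders operators}

For completeness we recall how the answer to Nagy's question follows. Both the statement and the argument are from \cite[Proposition 3.1]{M}.

\begin{pr}
For each $\lambda\in\bc$ there is a L\"uders operator of length three on $\bh$ with eigenvalue $\lambda$.
\end{pr}

\begin{proof}
Let $\Hs=\Ks\oplus\Ks$ and use Corollary \ref{products} to write $\lambda=\sum_{j=1}^3A_jB_j$ with positive $A_j,B_j\in\bk$. The operators $C_j=A_j\oplus B_j$ are positive, and
$$\sum_{j=1}^3C_j\mat{0}{1}{0}{0}C_j=\mat{0}{\sum_jA_jB_j}{0}{0}=\lambda\mat{0}{1}{0}{0}.\qedhere$$
\end{proof}

In the opposite direction, the spectrum of $X\mapsto\sum_{j=1}^nA_jXB_j$ lies in $\br^+$ when all the coefficients are positive and the $A_j$ commute. This was proved in \cite{M} for $n=2$, and by Shulman and Turowska \cite{ST} for every $n$.

\end{document}
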